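\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\dist}{dist}
\def\Cx{\mathbb{C}}
\def\Chat{\widehat{\mathbb{C}}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{\textbf{\textsc{wandering domains of finite eventual connectivity: an elementary proof of Ferreira's classification}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferreira showed that a wandering domain of a meromorphic function is eventually isometric if its eventual connectivity is finite and at least three, and that it is eventually isometric or trimodal if its eventual connectivity is two and the degrees along its orbit are eventually finite. His proof depends, through a theorem of Bolsch, on Ahlfors's theory of covering surfaces. We prove the full theorem from textbook facts. Covering surface theory is replaced by one use of the Cauchy--Schwarz inequality and a descent in a binary tree, and the doubly connected case, including both laminations, is read off from a single formula for the hyperbolic distance.
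\end{abstract}

\section{Introduction}
Consider a transcendental meromorphic function $f:\Cx\to\Chat$. Its \textit{Fatou set} is the largest open subset of $\Cx$ on which the iterates $f^n$ are defined and form a normal family, and the rest of the sphere is its \textit{Julia set}. Given a component $U$ of the Fatou set, write $U_n$ for the component that contains $f^n(U)$. If the $U_n$ are pairwise distinct, then $U$ is a \textit{wandering domain}. Rational maps have no such domains \cite{Sul85}, so nothing is lost by taking $f$ to be transcendental.

For $z,w\in U$, the hyperbolic distances
\[ d_n(z,w) := d_{U_n}\left(f^n(z),f^n(w)\right) \]
are non-increasing by the Schwarz--Pick lemma, and so have a limit $c(z,w)\geq 0$. Let $E$ be the set of pairs with $f^n(z)=f^n(w)$ for some $n$. A pair outside $E$ is \textit{contracting} if $c(z,w)=0$, \textit{semi-contracting} if the limit is positive and never attained, and \textit{eventually isometric} if it is positive and attained. Benini \textit{et al.} \cite{BEFRS22} proved that, in a simply connected wandering domain of an entire function, all these pairs are of one type. Ferreira \cite{Fer22} discovered that the types can coexist in a multiply connected domain, and described the possibilities in the following terms (laminations are recalled in Section \ref{sec:hyp}).

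\begin{definition}
The domain $U$ is \textit{eventually isometric} if there is an $N$ such that $d_n(z,w)=c(z,w)>0$ for all $n\geq N$ and all $(z,w)\notin E$. It is \textit{trimodal} if it contains pairs of all three types. A lamination of $U$ is
\begin{itemize}
\item \textit{contracting} if $c(z,w)=0$ whenever $z$ and $w$ share a leaf;
\item \textit{eventually isometric} if there is an $N$ such that $d_n(z,w)=c(z,w)>0$ whenever $n\geq N$ and $z\neq w$ share a leaf.
\end{itemize}
\end{definition}

The connectivity $c(V)$ of a domain $V$ counts the components of $\Chat\setminus V$, and $U$ has \textit{eventual connectivity} $k$ if $c(U_n)=k$ from some $n$ onwards. Our purpose is to give a simpler proof of the following result \cite[Theorem 1.1]{Fer22}.

\begin{theorem}[Ferreira]\label{thm:main}
Suppose that a wandering domain $U$ of $f$ has eventual connectivity $k<+\infty$.
\begin{enumerate}[(i)]
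\item If $k\geq 3$, then $U$ is eventually isometric.
\item If $k=2$ and $f|_{U_n}$ has finite degree for all large $n$, then one of the following holds:
\begin{enumerate}[(a)]
\item $\Mod U_n$ is constant for large $n$, and $U$ is eventually isometric;
\item $\Mod U_n\to+\infty$, $U$ is trimodal, and $U$ carries a contracting lamination and an eventually isometric lamination that are transversal to each other.
\end{enumerate}
\end{enumerate}
\end{theorem}

The main difficulty is that $U_n$ may be unbounded, so that $f:U_n\to U_{n+1}$ is not obviously proper. In \cite{Fer22}, properness is taken from Bolsch \cite{Bol99}, whose proof uses Ahlfors's theory of covering surfaces \cite{Ahl35}. Part (ii) is then obtained by conjugating $f$ inductively to power maps, with the help of closed geodesics and a rigidity theorem for maps between annuli. The univalence behind part (i) also appears in work of Zheng (see \cite[Theorem B]{HWZ22}). More recently, Ferreira and Rempe \cite{FR24} classified all wandering domains by means of hyperbolic distortion, injectivity radii and limits of deck groups.

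Here we prove properness directly. The idea is to pull back a graph with two loops from $U_{n+1}$ to $U_n$. If the degree were infinite, the preimage would contain a binary tree. The plane has a complete conformal metric of finite area, and in this metric some branch of the tree would have finite length, which is impossible. Once properness is known, the Riemann--Hurwitz formula gives part (i), and an exact formula for $d_n(z,w)$ gives part (ii). From dynamics we need only that the Fatou set is completely invariant and that the Julia set has no isolated points \cite[Section 2]{Ber93}.

Several ingredients have precedents. Lifting almost every line by a length--area estimate is the idea of Gross's star theorem (see \cite{Nev70}), and the link between branching graphs and hyperbolic type is classical (see \cite{Nev70,Doy84}). Closest to our argument is Duval's short proof of the islands theorem \cite{Duv13}, which pulls back a perturbed figure eight and applies the maximum principle to the faces of the preimage; we borrow this step. Duval then counts arcs asymptotically along an exhaustion, whereas the descent in the tree needs no exhaustion, equidistribution estimate or error terms. Our use of deck groups is an explicit special case of the viewpoint of \cite{FR24}.

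\section{Hyperbolic distances in finitely connected wandering domains}\label{sec:hyp}
The proof has three parts. We compute the effect of a covering of annuli on hyperbolic distances, we show that $f$ is proper on the relevant domains, and we combine the two. Laminations are understood as in \cite{Fer22}.

\begin{definition}
A \textit{lamination} of a domain $X$ is a partition of a set $Y\subseteq X$, with $X\setminus Y$ at most countable, into injectively immersed curves called \textit{leaves}. Each point of $Y$ must have a conformal chart in which every leaf that meets the chart appears as the intersection of the chart with one horizontal line.
\end{definition}

\subsection{The strip model}
Let $S:=\{x+iy : |y|<\pi/2\}$. The exponential maps $S$ conformally onto the right half-plane, where $\cosh d(u,v)=1+|u-v|^2/(2\,\Re u\,\Re v)$. Hence
\begin{equation}\label{eq:strip}
\cosh d_S(x+iy,x'+iy')=1+\frac{\cosh(x-x')-\cos(y-y')}{\cos y\cos y'}.
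\end{equation}
A doubly connected domain $A$ with no one-point complementary component is conformally equivalent to an annulus $\{r<|z|<R\}$ of finite \textit{modulus} $\Mod A:=\log(R/r)$. Using $\zeta\mapsto e^{2\pi i\zeta/\tau}$, we identify $A$ with $S/\tau\Z$, where $\tau=2\pi^2/\Mod A$.

\begin{lemma}\label{lem:strip}
Let $g$ be an unbranched holomorphic covering of finite degree $D$ from $A=S/\tau\Z$ onto a doubly connected domain $B$. Then $\Mod B=D\Mod A$, and
\begin{equation}\label{eq:dist}
\cosh d_B\left(g(x+iy),g(x'+iy')\right)=1+\frac{\cosh\delta-\cos(y-y')}{\cos y\cos y'},
\end{equation}
where $\delta:=\dist\left(x-x',(\tau/D)\Z\right)$.
\end{lemma}
\begin{proof}
The composition $S\to A\to B$ is a universal covering. Its deck group is infinite cyclic, and contains the translations $\tau\Z$ as a subgroup of index $D$. A generator commutes with $\zeta\mapsto\zeta+\tau$, so it fixes both ends of $S$ and is a real translation. The deck group is therefore $(\tau/D)\Z$. This gives the modulus, and minimising (\ref{eq:strip}) over the group gives (\ref{eq:dist}).
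\end{proof}

\subsection{Properness}
The next statement is the part of Bolsch's results \cite{Bol99} that we need. It involves no dynamics.

\begin{theorem}\label{thm:proper}
Let $V\subset\Cx$ be a domain and $W$ a component of $f^{-1}(V)$. Then $f:W\to V$ is proper in each of the following cases:
\begin{enumerate}[(i)]
\item $3\leq c(V)<+\infty$ and $c(W)<+\infty$;
\item every point of $V$ has finitely many preimages in $W$.
\end{enumerate}
\end{theorem}

To prepare for the proof, let $\ell$ denote length in the metric $\rho(z)|dz|$ on $\Cx$, where
\[ \rho(z):=\frac{1}{(2+|z|)\log(2+|z|)}. \]
Since $\int_0^\infty\rho(r)\,dr=+\infty$, a curve with $\ell<+\infty$ is bounded, and so also has finite Euclidean length. On the other hand, $\int_\Cx\rho^2\,dA\leq 2\pi/\log 2$. For $w\in\Cx$ outside the countable set of critical values of $f$, put
\[ h(w):=\sum_{z\in W,\ f(z)=w}\frac{\rho(z)^2}{|f'(z)|^2}. \]
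By change of variables, $\int_\Cx h\,dA=\int_W\rho^2\,dA<+\infty$.

Call a horizontal or vertical line \textit{good} if it contains no critical value and $h$ is integrable along it. By Fubini's theorem, almost every line in each of the two directions is good. A \textit{good path} is one made of finitely many segments of good lines. Since good lines are dense in both directions, arcs and Jordan curves in $V$ can be approximated by good ones.

\begin{lemma}\label{lem:lift}
Let $\sigma:[0,L]\to V$ be a good path, parametrised by Euclidean arc length. Each $z\in W$ with $f(z)=\sigma(0)$ is the initial point of a unique path $\sigma_z:[0,L]\to W$ with $f\circ\sigma_z=\sigma$. Moreover, $\sum_z\ell(\sigma_z)^2<+\infty$.
\end{lemma}
\begin{proof}
As $\sigma$ avoids the critical values, each lift $\sigma_z$ exists and is unique on a maximal interval $I_z$ starting at $0$, and different lifts never take the same value at the same time. By the Cauchy--Schwarz inequality,
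\[ \sum_z\ell(\sigma_z)^2\leq L\sum_z\int_{I_z}\frac{\rho(\sigma_z(t))^2}{|f'(\sigma_z(t))|^2}\,dt\leq L\int_0^Lh(\sigma(t))\,dt<+\infty. \]
In particular, $\sigma_z(t)$ converges to some $z^*\in\Cx$ as $t\to b:=\sup I_z$. We have $f(z^*)=\sigma(b)\in V$, and $W$ is relatively closed in $f^{-1}(V)$, so $z^*\in W$ and $b\in I_z$. If $b<L$, a local inverse of $f$ would continue the lift beyond $b$. Thus $I_z=[0,L]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
Any two points of $V$ on good lines are joined by a good path in $V$. Lifting it in both directions, we see that all such points have the same number $m\leq+\infty$ of preimages in $W$.

\smallskip
\textit{Step 1: if $m$ is finite, then $f:W\to V$ is proper.} Each point of $V$ is interior to a closed rectangle $Q\subset V$ with good boundary, so it suffices to show that $P:=W\cap f^{-1}(Q)$ is compact. This set is closed in $\Cx$. Its boundary lies in the $m$ lifts of $\partial Q$, and is therefore bounded. So, for large $R$, the connected set $\{|z|>R\}$ either lies in $P$ or misses $P$. The former would make the transcendental function $f$ bounded near $\infty$. Hence $P$ is compact.

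This settles case (ii). It remains to show that $m$ is finite in case (i).

\smallskip
\textit{Step 2: a graph with finitely many cycles.} Surround two bounded components of $\Chat\setminus V$ by good Jordan curves in $V$, each lying outside the other. Join the curves by a good arc in $V$ that meets them only at its endpoints. The result is a graph $\Theta\subset V$ with three edges and two vertices, both of degree three. Each of its three faces (the components of its complement in $\Chat$) contains a point outside $V$.

By Lemma \ref{lem:lift}, $\Gamma:=W\cap f^{-1}(\Theta)$ is a plane graph whose edges are the lifts of those of $\Theta$; we allow loops and multiple edges. It has $2m$ vertices, all of degree three, and
\begin{equation}\label{eq:energy}
\sum_{e\text{ an edge of }\Gamma}\ell(e)^2<+\infty.
\end{equation}

No face $G$ of a finite subgraph of $\Gamma$ can lie in $W$. Otherwise $\overline G$ would be a compact subset of $W$, and $f(G)$ would be a non-empty open subset of $V$ with $\partial f(G)\subset f(\partial G)\subset\Theta$. It would then contain a whole face of $\Theta$, and hence a point outside $V$. Thus every face contains a component of $\Chat\setminus W$, and a finite subgraph has at most $c(W)$ faces. Adding a new cycle to a finite plane graph increases its number of faces, so a finite subgraph with the most faces contains every cycle of $\Gamma$.

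\smallskip
\textit{Step 3: descent in a tree.} Suppose that $m=+\infty$. Every finite component of $\Gamma$ contains a cycle, since its vertices have degree three. By Step 2 there are finitely many such components, so $\Gamma$ has an infinite one. In it, choose a non-empty finite connected subgraph containing all its cycles, and an edge $e_0$ that touches this subgraph but does not belong to it. Then $e_0$ lies on no cycle, so it separates the component, and there are no cycles on its far side. In other words, $e_0$ is the root edge of an infinite binary tree.

For an edge $e$ of this tree, let $M(e)$ be the sum of $\ell^2$ over $e$ and all its descendants; it is finite by (\ref{eq:energy}). The two children $e',e''$ of $e$ satisfy $M(e')+M(e'')\leq M(e)$. Moving each time to a child with the least value of $M$, we obtain a branch $e_0,e_1,\ldots$ with
\[ \ell(e_j)^2\leq M(e_j)\leq 2^{-j}M(e_0). \]
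Thus $\sum_j\ell(e_j)<+\infty$, and the branch is bounded. But it passes through infinitely many preimages of the two vertices of $\Theta$, and these cannot accumulate in $\Cx$. This contradiction shows that $m$ is finite.
\end{proof}

\subsection{The classification}
We use the classical Riemann--Hurwitz formula \cite[Chapter 1]{Ste93}: a proper holomorphic map $W\to V$ between finitely connected domains has a finite degree $m\geq1$, and
\[ c(W)-2=m\left(c(V)-2\right)+r, \]
where $r$ counts its critical points with multiplicity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $N$ so that, for $n\geq N$, we have $c(U_n)=k$ and, if $k=2$, $f|_{U_n}$ has finite degree. By complete invariance, $U_n$ is a component of $f^{-1}(U_{n+1})$. For $n\geq N$, the map $f:U_n\to U_{n+1}$ is therefore proper by Theorem \ref{thm:proper}, and its degree $m_n$ and number of critical points $r_n$ satisfy
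\[ (m_n-1)(k-2)+r_n=0. \]
So it is an unbranched covering. If $k\geq3$, then $m_n=1$ and the map is a conformal isomorphism, hence a hyperbolic isometry. This proves (i).

Now let $k=2$. As the Julia set has no isolated points, neither complementary component of $U_N$ is a point, and we may identify $U_N$ with $S/\tau\Z$. For $z\in U$, write
\[ f^N(z)=x(z)+iy(z),\qquad x(z)\in\mathbb{R}/\tau\Z,\quad |y(z)|<\pi/2. \]
For $n\geq N$, the covering $f^{n-N}:U_N\to U_n$ has degree $D_n:=m_N\cdots m_{n-1}$, with $D_N=1$. By Lemma \ref{lem:strip}, $\Mod U_n=D_n\Mod U_N$. If $(D_n)$ is bounded, then $m_n=1$ for large $n$, and (a) holds.

Otherwise, $D_n$ and $\Mod U_n$ tend to $+\infty$. For $n\geq N$, Lemma \ref{lem:strip} gives
\begin{equation}\label{eq:dn}
\cosh d_n(z,w)=1+\frac{\cosh\delta_n-\cos\left(y(z)-y(w)\right)}{\cos y(z)\cos y(w)},
\end{equation}
where $\delta_n:=\dist\left(x(z)-x(w),(\tau/D_n)\Z\right)$. The groups $(\tau/D_n)\Z$ increase to a countable dense subgroup $\Lambda$ of $\mathbb{R}$. Hence $\delta_n$ decreases to $0$, and reaches $0$ exactly when $x(z)-x(w)\in\Lambda$. By (\ref{eq:dn}), the type of the pair $(z,w)$ is as follows.
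\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc}
 & $x(z)-x(w)\in\Lambda$ & $x(z)-x(w)\notin\Lambda$\\ \hline
$y(z)=y(w)$ & in $E$ & contracting\\
$y(z)\neq y(w)$ & eventually isometric & semi-contracting
\end{tabular}
\end{center}
Since $f^N(U)$ is open and $\Lambda$ is countable, every entry occurs. So $U$ is trimodal.

Finally, let $Y$ be $U$ with the discrete set of critical points of $f^N$ removed. Take as the leaves of $\mathcal{C}$ the components of the level sets of $y|_Y$, and as the leaves of $\mathcal{L}$ those of $x|_Y$. Near each point of $Y$, the map $x+iy$ is a conformal chart onto a square of side less than $\tau$, in which these leaves are the horizontal and the vertical segments respectively. Thus $\mathcal{C}$ and $\mathcal{L}$ are orthogonal laminations, and $\mathcal{C}$ is contracting by the first row of the table. Along a leaf of $\mathcal{L}$, the function $y$ has non-vanishing derivative, and so is strictly monotone. Distinct points $z,w$ of such a leaf therefore have $y(z)\neq y(w)$, and $\delta_n=0$ for all $n\geq N$. By (\ref{eq:dn}), $d_n(z,w)=c(z,w)>0$ for all $n\geq N$. So $\mathcal{L}$ is eventually isometric, and (b) holds.
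\end{proof}

\begin{remark}
The table shows that points on different leaves of both laminations can still form an eventually isometric pair. Under repeated squaring, for example, this happens for points of different moduli on opposite rays. Such pairs should be excepted from the model statement \cite[Theorem 2.1(iii), arXiv version]{Fer22}; Theorem \ref{thm:main} is not affected.
\end{remark}

\begin{remark}
Our leaves end at the critical points of $f^N$, as the definition of a lamination permits. If they are instead continued through these points, as in \cite{FR24}, then two points of one leaf of $\mathcal{L}$ may have the same image under $f^N$. Formula (\ref{eq:dn}) gives $d_n(z,w)=c(z,w)>0$, for $n\geq N$, for all other pairs on the leaf, which is the condition used there.
\end{remark}

\end{document}
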